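# A short pathwise proof of the exit law for linear delay equations with heavy-tailed noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Högele and Pavlyukevich determined the small-noise limits of the exit time, its mean and the exit location for a stable linear delay equation driven by multiplicative regularly varying Lévy noise. We give a short proof of their theorem in full generality. On one event of probability tending to one, the solution is a sequence of isolated multiples of the fundamental solution. The exit time and location can be read off from this description together.

## 1. Previous work and what is new

The result in question is Theorem 2.2 of Högele and Pavlyukevich [HP]. Their proof, the only one I know of, consists of nine lemmas. It compares the solution with an Ornstein–Uhlenbeck process and proves abstract upper and lower bounds for segment Markov processes. It then verifies six sharp short-time probability estimates by a case analysis of the first two large jumps.

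Several ideas used below come from earlier work.

- Splitting the noise at a power of $\varepsilon$ is due to Imkeller and Pavlyukevich [IP]. Pavlyukevich [P] used exponential bounds for the small-jump part of multiplicative noise.
- Högele [H] coupled the exit time of a reaction–diffusion equation with the time of the first sufficiently large jump.
- That the extremes of a heavy-tailed moving average look like isolated multiples of its kernel goes back to Rootzén [R]; see also Fasen [F].

The exit-time proofs in [IP, P, H] iterate sharp one-step estimates using the Markov property. The recent framework of Wang and Rhee [WR] is based on the asymptotic regeneration of Markov chains. These four papers do not treat delay equations.

**What is new.** The contribution of this paper is a simpler proof, based on three observations.

1. One estimate on a sliding time window describes the whole path up to the exit. It needs only linearity and Gronwall's inequality. No sharp short-time probabilities are required, and errors do not accumulate.
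2. The deterministic exit time is monotone in the size of the jump. This traps the true exit time between two deterministic ones. Exits by a jump and continuous exits, at either endpoint, are covered by the same argument.
3. Convergence of the mean then needs only a crude tail bound.

The proof does not use the Markov property of the solution. It also yields statements not contained in [HP]: the joint limit of exit time and location, their asymptotic independence, the limit law of the lag between the decisive jump and the exit, and convergence of all moments of the rescaled exit time.

The exit-location formula in the arXiv version of [HP] contains two misprints. Section 4 gives the corrected formula.

## 2. Setting and theorem

Fix $r>0$ and $I=[a,b]$ with $a<0<b$. Let $\mu$ be a finite signed measure on $[-r,0]$ with total variation $|\mu|$. For a càdlàg path $X$, write $X_t=X(t+\cdot)\in D[-r,0]$. For $\psi\in D[-r,0]$, let $\|\psi\|$ be its supremum norm and put $\mathcal A\psi=\int\psi\,d\mu$.

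Let $Z$ be a Lévy process with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. It has Gaussian variance $\sigma^2$, drift $\gamma$ and Lévy measure $\nu$, with jumps compensated on $[-1,1]$. Let $X=X^\varepsilon$ be an adapted càdlàg process satisfying

$$
X(t)=\varphi(0)+\int_0^t\mathcal AX_s\,ds+\varepsilon\int_0^tH(s)\,dZ(s),\qquad X_0=\varphi, \tag{1}
$$

where $H=H^\varepsilon$ is predictable. Its exit time is

$$
\tau=\inf\{t\ge0:X(t)\notin I\}.
$$

Let $x(\cdot;\psi)$ be the solution of the noiseless equation with initial segment $\psi$. The fundamental solution is $x^*=x(\cdot;\mathbf 1_{\{0\}})$, extended by zero to all negative times. We make three assumptions.

**Stability.** The roots of $z=\int e^{zu}\mu(du)$ satisfy $\sup\operatorname{Re}z<0$. Then there are $K,\kappa>0$ such that

$$
|x(t;\psi)|\le K\|\psi\|e^{-\kappa t},\qquad t\ge0,\quad \psi\in D[-r,0]. \tag{2}
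$$

For continuous $\psi$ this is classical [HV, Chapter 7]. For càdlàg $\psi$, apply it to the segment at time $r$. That segment is continuous, and its norm is at most $e^{|\mu|r}\|\psi\|$ by Gronwall's inequality.

**Noise coefficient.** There are constants $F_0\ne0$ and $L$ such that

$$
|H(t)-F_0|\le L\sup_{t-r\le s<t}|X(s)|,\qquad t\ge 0. \tag{3}
$$

This includes the setting of [HP]. There $H(t)=F(X_t)(0-)$, where $F$ is $L$-Lipschitz on $D[-r,0]$ and $F(\psi)(0-)=F_0$ whenever $\psi$ vanishes on $[-r,0)$. Comparing $X_t$ with $\psi=X(t)\mathbf 1_{\{0\}}$ gives (3).

**Tails.** Put $\lambda=\lambda_\varepsilon=\nu(|z|>1/\varepsilon)$. For every half-line $B$ bounded away from zero, $\nu(B/\varepsilon)/\lambda_\varepsilon\to\bar\nu(B)$ as $\varepsilon\to0$, where

$$
\bar\nu(dz)=\big(\bar c_-\mathbf 1_{z<0}+\bar c_+\mathbf 1_{z>0}\big)|z|^{-1-\alpha}\,dz,\qquad \alpha>0,\quad \bar c_\pm\ge 0,\quad \bar c_-+\bar c_+>0 .
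$$

In particular $\lambda_\varepsilon$ is regularly varying, so $\lambda_\varepsilon=\varepsilon^{\alpha+o(1)}$ [BGT, Proposition 1.3.6].

**The limit objects.** Put $g=F_0x^*$, so that $zg$ is the response of the system at rest to a jump of $\varepsilon Z$ of size $z$. Define

$$
\theta(z)=\inf\{t\ge0:zg(t)\notin I\},\qquad E=\{z:\theta(z)<\infty\},\qquad Q=\bar\nu(E).
$$

The function $g$ is bounded and continuous on $[0,\infty)$, and $g(0)\neq0$. Hence $E$ is the complement of a compact interval with $0$ in its interior, and $0<Q<\infty$.

Let $T$ be the first time that $\varepsilon Z$ makes a jump with size in $E$, and let $\zeta_\varepsilon$ be that size. The jumps of $Z$ form a Poisson random measure. So $T$ is exponential with rate $q=\nu(E/\varepsilon)\sim Q\lambda$, it is independent of $\zeta_\varepsilon$, and

$$
(\lambda T,\zeta_\varepsilon)\Rightarrow(\mathbf e/Q,\zeta). \tag{4}
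$$

Here $\mathbf e$ is standard exponential, and $\zeta$ is independent of $\mathbf e$ with law $\bar\nu(\,\cdot\cap E)/Q$.

**Theorem.** *Suppose that $\varphi\in D[-r,0]$ satisfies*

$$
a<\inf_{t\ge-r}x(t;\varphi)\le\sup_{t\ge-r}x(t;\varphi)<b. \tag{5}
$$

*Then, as $\varepsilon\to0$,*

$$
\big(\lambda\tau,\ \tau-T,\ X(\tau)\big)\Rightarrow\big(\mathbf e/Q,\ \theta(\zeta),\ \zeta g(\theta(\zeta))\big), \tag{6}
$$

*and $\mathbb E[(\lambda\tau)^p]\to\Gamma(p+1)Q^{-p}$ for every $p>0$.*

## 3. Proof

Until (5) is explicitly invoked, we assume only that $\varphi$ is an $\mathcal F_0$-measurable segment with values in $I$. Throughout, $\varepsilon$ is small. The symbol $o(1)$ denotes a quantity whose modulus is bounded by a deterministic function of $\varepsilon$ tending to zero. This bound depends only on $\mu,r,I,F_0,L$ and the law of $Z$.

### Step 1. The good event

Set

$$
\rho=\varepsilon^{-2/3},\qquad R=\sqrt{\log(1/\varepsilon)} .
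$$

Thus $R\to\infty$, while $e^{|\mu|R}$ grows more slowly than every positive power of $1/\varepsilon$.

Call a jump of $Z$ *large* if its modulus exceeds $\rho$. Let $t_1<t_2<\cdots$ be the times of the large jumps, and put $t_0=0$ and $z_k=\varepsilon\Delta Z(t_k)$. These times form a Poisson process of rate

$$
\beta=\nu(|z|>\rho)=\varepsilon^{2\alpha/3+o(1)},
$$

independent of the i.i.d. sequence $(z_k)_{k\ge1}$. Since $\varepsilon\rho\to0$, we have $T=t_N$ and $\zeta_\varepsilon=z_N$, where $N=\min\{k\ge1:z_k\in E\}$ has mean $\beta/q$.

Let $\xi$ be $Z$ with its large jumps removed, and put

$$
S(t)=\varepsilon\int_0^{t\wedge\tau}H\,d\xi .
$$

By (3), $|H|\le M:=|F_0|+L\max(|a|,b)$ on $[0,\tau]$, including at time $\tau$.

**Lemma 1.** *With probability $1-o(1)$, both of the following hold:*

*(i) $t_{k+1}-t_k>2R$ for $0\le k\le N$;*

*(ii) $|S(u)-S(s)|\le2M\varepsilon^{1/6}$ whenever $0\le s\le T$ and $s\le u\le s+R$.*

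*Proof.* The index $N$ is independent of the gaps. So (i) fails with probability at most

$$
(1+\beta/q)\,2R\beta=\varepsilon^{\alpha/3+o(1)}.
$$

For (ii), consider the cumulant function of $\xi$,

$$
\Psi(v)=\gamma v+\tfrac12\sigma^2v^2+\int_{|z|\le\rho}\big(e^{vz}-1-vz\mathbf 1_{|z|\le1}\big)\,\nu(dz).
$$

For $|v|\le1/\rho$ the integrand has modulus at most $2(z^2\wedge1)$. Hence $|\Psi(v)|\le C$ for such $v$, with $C$ independent of $\varepsilon$.

Put $h=H\mathbf 1_{[0,\tau]}/(M\rho)$ and $U=\int h\,d\xi$. Then $|h|\le1/\rho$ and $S=M\varepsilon^{1/3}U$. By Itô's formula [A, §5.2], the two processes

$$
\exp\Big(\pm U(t)-\int_0^t\Psi(\pm h(s))\,ds\Big)
$$

are positive local martingales, hence supermartingales. The maximal inequality gives, for every integer $n\ge0$,

$$
\mathbb P\Big(\sup_{n\le t\le n+R+1}|U(t)-U(n)|>\varepsilon^{-1/6}\ \Big|\ \mathcal F_n\Big)\le2\exp\big(C(R+1)-\varepsilon^{-1/6}\big).
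$$

Integrate over $\{T\ge n\}\in\mathcal F_n$ and sum over $n$. Since $\sum_n\mathbb P(T\ge n)\le1+1/q=\varepsilon^{-\alpha+o(1)}$, the probability that the displayed event occurs for some $n\le T$ is $o(1)$. If it occurs for no such $n$, then (ii) follows by taking $n=\lfloor s\rfloor$. ∎

### Step 2. The path up to the exit

**Lemma 2.** *On the event of Lemma 1, for all $t\in[0,\tau]$ with $t<T+R$,*

$$
X(t)=\begin{cases}
x(t;\varphi)+o(1) & \text{(a) if } t<R,\\[2pt]
(1+o(1))\,z_k\,g(t-t_k)+o(1) & \text{(b) if } t_k\le t<t_k+R\text{ for some }1\le k\le N,\\[2pt]
o(1) & \text{(c) otherwise.}
\end{cases}
$$

*Proof.* Fix $t$ and let $s=\max(t-R,0)$. Then $s\le T$. The segment $X_s$ takes values in $I$, because $s=0$ or $s<\tau$. Define $V$ on $[s-r,t]$ by

$$
X(u)=x(u-s;X_s)+\sum_{k:\ s<t_k\le t}H(t_k)\,z_k\,x^*(u-t_k)+V(u). \tag{7}
$$

Then $V=0$ on $[s-r,s]$, and by (1) and the linearity of $\mathcal A$,

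$$
V(u)=\int_s^u\mathcal AV_v\,dv+S(u)-S(s),\qquad s\le u\le t.
$$

Gronwall's inequality and (ii) give $|V(t)|\le2M\varepsilon^{1/6}e^{|\mu|R}=o(1)$.

Now take $u=t$ in (7). By (i), the sum consists of the $k$-th term alone in case (b), and is empty in cases (a) and (c). In case (a) the first term is $x(t;\varphi)$. In the other two cases it is $x(R;X_s)$, which is $o(1)$ by (2). This proves (a) and (c).

In case (b), once $R\ge r$, property (i) shows that (c) applies throughout $[t_k-r,t_k)$. Hence $H(t_k)=(1+o(1))F_0$ by (3), which proves (b). ∎

### Step 3. Reading off the exit

Let $\eta=\eta_\varepsilon>0$ be a deterministic bound, tending to zero, for the errors in Lemma 2. Put $c=1+\sqrt\eta$. In case (b), writing $y=z_kg(t-t_k)$, we have

$$
X(t)\in I\ \Longrightarrow\ y/c\in I,\qquad\qquad X(t)\notin(a,b)\ \Longrightarrow\ cy\notin I. \tag{8}
$$

Indeed, $X(t)\le b$ gives $y\le(b+\eta)/(1-\eta)\le cb$, and $X(t)\ge b$ gives $y\ge(b-\eta)/(1+\eta)>b/c$. The endpoint $a$ is symmetric.

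Since $I$ is an interval containing $0$, the function $\theta:\mathbb R\to[0,\infty]$ is monotone on each side of $0$. It therefore has at most countably many discontinuities, and $\zeta$ almost surely avoids them. Put

$$
\theta^-=\theta(c\zeta_\varepsilon),\qquad \theta^+=\theta(\zeta_\varepsilon/c).
$$

As $c\to1$, (4) and the continuous mapping theorem give

$$
(\lambda T,\zeta_\varepsilon,\theta^-,\theta^+)\Rightarrow\big(\mathbf e/Q,\zeta,\theta(\zeta),\theta(\zeta)\big). \tag{9}
$$

Since $\theta(\zeta)<\infty$, we have $\theta^+<R$ with probability $1-o(1)$.

Also, the first jump of $\varepsilon Z$ with size in $E/c\supset E$ has its size in $E$ with probability

$$
\frac{\nu(E/\varepsilon)}{\nu(E/(c\varepsilon))}\longrightarrow1 .
$$

To see the limit, note that for each fixed $c_0>1$ we eventually have $c\le c_0$, so the lower limit is at least $c_0^{-\alpha}$.

We may therefore work on an event of probability $1-o(1)$ on which Lemma 2 applies, $\theta^+<R$, and $cz_k\notin E$ for all $1\le k<N$.

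*Upper bound.* For $0\le u<\min(\tau-T,R)$ we have $X(T+u)\in I$, so $\zeta_\varepsilon g(u)/c\in I$ by (8). Hence $\min(\tau-T,R)\le\theta^+$. Since $\theta^+<R$,

$$
\tau\le T+\theta^+<T+R. \tag{10}
$$

*Lower bound.* Now assume (5). By (10), Lemma 2 applies at $t=\tau$, and $X(\tau)\notin(a,b)$ by right-continuity. For small $\varepsilon$ this excludes case (c), and by (5) it excludes case (a). So case (b) holds for some $k\le N$, and (8) gives $cz_kg(\tau-t_k)\notin I$. In particular $cz_k\in E$, which forces $k=N$. Therefore

$$
\theta^-\le\tau-T\le\theta^+,\qquad X(\tau)=(1+o(1))\,\zeta_\varepsilon\,g(\tau-T)+o(1).
$$

Together with (9), $\lambda\to0$ and the continuity of $g$ on $[0,\infty)$, this proves (6).

### Step 4. Moments

The upper bound (10) did not use (5). Thus there is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, every system satisfying (1) and (3) with an $I$-valued initial segment obeys

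$$
\mathbb P(\lambda\tau>1)\le\mathbb P(\lambda T+\lambda R>1)+o(1)=e^{-Q}+o(1)\le e^{-Q/2}. \tag{11}
$$

Let $s=n/\lambda$, and condition on $\{\tau>s\}\in\mathcal F_s$ if this event has positive probability. The process $Z(s+\cdot)-Z(s)$ is still a Lévy process for the filtration $(\mathcal F_{s+t})_{t\ge0}$, with the same law as $Z$. The shifted processes $X(s+\cdot)$ and $H(s+\cdot)$ satisfy (1) and (3) with this noise and the $I$-valued initial segment $X_s$. So (11) gives

$$
\mathbb P(\lambda\tau>n+1\mid\lambda\tau>n)\le e^{-Q/2}.
$$

Hence $\mathbb P(\lambda\tau>n)\le e^{-nQ/2}$ for all integers $n\ge 0$ and all $\varepsilon\le\varepsilon_0$. In particular $\tau$ is almost surely finite, and $(\lambda\tau)^p$ is uniformly integrable for every $p>0$. Convergence of the moments now follows from (6). ∎

## 4. The statement of Högele and Pavlyukevich

Our set $E$ is the set $E$ of [HP]. The theorem gives parts 1 and 2 of their Theorem 2.2 directly:

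$$
\mathbb P(\lambda_\varepsilon\tau>u)\to e^{-u\bar\nu(E)}\quad(u>0),\qquad\qquad \lambda_\varepsilon\,\mathbb E\tau\to\frac1{\bar\nu(E)}.
$$

For part 3 we write out the law of $w(\zeta)$, where $w(z)=zg(\theta(z))$ for $z\in E$. If $F_0z\notin I$, then $\theta(z)=0$ and $w(z)=F_0z$. Otherwise $w(z)\in\{a,b\}$, by continuity of $g$. The jump sizes that lead to an exit below and above $I$ are, respectively,

$$
E_a=\{z\in E:w(z)\le a\},\qquad E_b=\{z\in E:w(z)\ge b\}.
$$

Define

$$
\Pi_a^j=\frac{\bar\nu\{z:F_0z<a\}}{\bar\nu(E)},\qquad \Pi_a^c=\frac{\bar\nu(E_a)}{\bar\nu(E)}-\Pi_a^j,
$$

$$
\Pi_b^j=\frac{\bar\nu\{z:F_0z>b\}}{\bar\nu(E)},\qquad \Pi_b^c=\frac{\bar\nu(E_b)}{\bar\nu(E)}-\Pi_b^j .
$$

These four weights sum to one. By homogeneity, $\bar\nu\{z:F_0z>v\}=(b/v)^\alpha\,\bar\nu\{z:F_0z>b\}$ for $v\ge b$, and similarly at $a$. Hence the law of $X(\tau)$ converges weakly to

$$
\Pi_a^j\,\frac{\alpha|a|^\alpha}{|y|^{1+\alpha}}\mathbf 1_{y<a}\,dy
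\;+\;\Pi_a^c\,\delta_a(dy)\;+\;\Pi_b^c\,\delta_b(dy)
\;+\;\Pi_b^j\,\frac{\alpha b^\alpha}{y^{1+\alpha}}\mathbf 1_{y>b}\,dy. \tag{12}
$$

This is part 3, with two misprints of the arXiv version corrected. There the two power densities are not normalised, and the expressions given for the jump weights $\Pi^j$ are those of the boundary weights $\Pi^c$.

Read literally, the printed formula would put no mass outside $I$ for $\mu=-\delta_0$ and $F\equiv1$. In that case the limit has no atoms at the endpoints, as [HP] themselves observe. Formula (12) agrees with the limit $\mathbb P(X(\tau)>v)\to\bar\nu\{z:F_0z>v\}/\bar\nu(E)$, $v>b$, to which the estimates in their Section 4.3 lead.
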